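\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\Wt}{\mathsf{W}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tKU}{\widetilde{KU}}
\newcommand{\tKR}{\widetilde{KR}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Herm}{Herm}
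\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[Critical charts over Stein open sets]
{Moduli stacks of semistable sheaves and critical charts over Stein open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda described the moduli stack of semistable sheaves on a projective
Calabi-Yau 3-fold as a critical locus over a small analytic neighborhood of
each point of the coarse moduli space. We prove that it is a critical locus
over every Stein open subset, and that the whole stack becomes a critical locus
after pull-back to an affine bundle. At each polystable sheaf, our function is
the super-potential of the Ext-quiver up to a quadratic form. When
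$H^1(\oO_X)=0$, we also construct algebraic charts Zariski locally on the
coarse moduli space. An example shows the limits of both results: there need
not be an analytic chart over the whole moduli space, nor an algebraic chart
over a given affine open subset.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $X$ be a smooth projective variety over $\C$ with an ample divisor
$\omega$. We fix a Chern character $v$ and write
\[
p_M\colon \mM=\mM_\omega(v)\to M=M_\omega(v)
\]
for the morphism from the stack of Gieseker semistable sheaves to its coarse
moduli space. A point $p\in M$ is given by a polystable sheaf
\begin{equation}\label{poly}
E=\bigoplus_{i=1}^k V_i\otimes E_i .
\end{equation}
Toda~\cite[Theorem~1.1, Corollary~1.2]{To1} proved that, over a sufficiently
small analytic neighborhood $U$ of $p$, the stack $\mM$ is a stack of
representations of the Ext-quiver of $(E_1,\ldots,E_k)$ with convergent
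relations. If $X$ is a Calabi-Yau (CY) 3-fold, i.e.\ $\dim X=3$ and
$K_X\cong\oO_X$, the relations are the derivatives of a convergent
super-potential $W_{E_\bullet}$. Thus $p_M^{-1}(U)$ is the critical locus of
the single function $\tr W_{E_\bullet}$.

The size of $U$ in this theorem is limited by a radius of convergence.
Equations for $\mM$ over large open sets are supplied by the Quot scheme, but
they are not the derivatives of a function, and it is the function that
Donaldson-Thomas theory uses. We therefore ask over which open subsets of $M$
the stack $\mM$ is a critical locus.

\subsection{Results}
From now on $X$ is a smooth projective CY 3-fold, and $\mM$ carries the
$d$-critical structure of~\cite{Jo,BBBJ}. Our main result has no hypothesis on
$\omega$, on $v$, or on the topology of $X$ or $U$.

\begin{thm}\label{intro:stein}
\emph{(Theorem~\ref{thm:main}, Proposition~\ref{prop:germ})}
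Let $U\subset M$ be any Stein open subset. Then there are a Stein manifold $Y$
with an action of a general linear group $G$, a $G$-invariant holomorphic
function $f\colon Y\to\C$, and an isomorphism of analytic $d$-critical stacks
\[
p_M^{-1}(U)\cong[\Crit(f)/G].
\]
For every $p\in U$ given by \eqref{poly}, the germ of $f$ on a slice to the
closed orbit over $p$ is equivariantly isomorphic to the sum of
$\tr W_{E_\bullet}$ and a non-degenerate quadratic form in further variables.
\end{thm}

For example, $U$ may be the complement of any ample divisor. Hence any finite
subset of $M$ lies in one chart, and $\dim M+1$ charts cover $\mM$. The same
proof gives a statement about the whole stack. By~\cite{Jou}, there is a bundle
of affine spaces $J\to M$ whose total space is an affine scheme.

\begin{thm}\label{intro:global}\emph{(Theorem~\ref{thm:main})}
For any such $J$, the analytic $d$-critical stack $\mM\times_MJ$ is isomorphic
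to $[\Crit(f)/G]$ for an invariant holomorphic function $f$ on a Stein
$G$-manifold.
\end{thm}

If we allow $U$ to shrink in the Zariski topology, the chart can be made
algebraic.

\begin{thm}\label{intro:zar}\emph{(Theorem~\ref{thm:zar})}
Suppose that $H^1(\oO_X)=0$. Then every point of $M$ has a Zariski open
neighborhood $U$ such that the algebraic $d$-critical stack $p_M^{-1}(U)$ is
isomorphic to $[\Crit(f)/G]$ for an invariant regular function $f$ on a smooth
affine $G$-scheme.
\end{thm}

One would like to take $U=M$ in Theorem~\ref{intro:stein}, or an arbitrary
affine $U$ in Theorem~\ref{intro:zar}. Neither is possible in general.

\begin{thm}\label{intro:sharp}\emph{(Theorem~\ref{thm:sharp})}
Let $X$ be a very general quintic 3-fold, and $\mM$ the stack of sheaves of
length two. Then $p_M^{-1}(U)$ is not an algebraic critical locus for some
affine open subset $U\subset M$, and $\mM$ is not an analytic critical locus.
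\end{thm}

In particular, the transcendental nature of Theorem~\ref{intro:stein} cannot be
avoided, even for affine $U$.

Critical charts that are local on the stack were constructed
in~\cite{JS,BBJ,BBBJ}. After~\cite{To1}, algebraic charts were obtained
\'etale locally on the good moduli space of a $(-1)$-shifted symplectic stack;
see~\cite{Pa} and~\cite[Theorem~3.1.5]{BDIKP}. None of these results allows
the open set to be prescribed. Global charts are known for some non-compact
3-folds, see Kinjo-Masuda~\cite{KM}.

The idea that a class in a Witt group obstructs the existence of a Darboux
chart is due to Bouaziz-Grojnowski~\cite{BG}. The main step here is to show that
the \emph{topological} Witt class of $\mM$ always vanishes
(Theorem~\ref{thm:vanish}). This class is the index of a family of Dirac
operators, an interpretation that Joyce-Upmeier~\cite{JU} used at the level of
determinant lines to construct orientations. We compute the full index modulo
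hyperbolic classes, by applying a Real version of Atiyah's power
operation~\cite{At2} to a K\"unneth decomposition of the universal sheaf. The
vanishing then comes from $\pi_6(KO)=0$. We pass from topology to holomorphic
charts by Gromov's Oka principle.

\subsection{Plan of the paper}
Section~\ref{sec:sym} collects what we need on equivariant bundles and Witt
groups. Section~\ref{sec:chart} reduces the existence of a chart to linear
algebra. The vanishing theorem is proved in Section~\ref{sec:top}, and
Theorems~\ref{intro:stein} and~\ref{intro:global} in Section~\ref{sec:oka}.
Section~\ref{sec:alg} treats algebraic charts and the example.

\section{Equivariant bundles and symmetric complexes}\label{sec:sym}
This section fixes the setting and recalls some algebraic surgery.

\subsection{Equivariant bundles}\label{subsec:bundles}
We write $\mM=[R/G]$, where $G$ is a general linear group and $R$ is the
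semistable locus in a closed subscheme of a Quot scheme~\cite[Chapter~4]{HL}.
The morphism $\pi\colon R\to M$ is a good quotient. Let $K\subset G$ be the
unitary group and $Z\subset R$ the zero set of the moment map. We use the
following facts~\cite{Ki,Sj,Le}. The set $Z$ is compact and $Z/K\to M$ is a
homeomorphism. For $z\in Z$, the orbit $Gz$ is closed in $R$ and $G_z$ is the
complexification of $K_z$. There is a continuous $K$-equivariant retraction
$R\to Z$ over $M$.

We work in one of two settings.
\begin{itemize}
\item[(an)] $J\to M$ is a smooth morphism from a quasi-projective scheme,
$U\subset J^{an}$ is a Stein open subset, and $S=R\times_MU$ is a complex
analytic space. We put $Z_U=Z\times_MU$.
\item[(alg)] $U\subset M$ is an affine open subset, and $S=\pi^{-1}(U)$ is an
affine scheme.
\end{itemize}
The projection $S\to U$ is again denoted by $\pi$. The letter $\VV$ always
stands for a finite dimensional representation of $G$.

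The space $S$ is a closed $G$-subspace of a Stein $G$-manifold, respectively of
a smooth affine $G$-scheme, which we call $A$. To see this in the setting (an),
note that $R\times_MJ$ is closed in a bundle $\VV\otimes\oO_J(n)$, that
$\oO_U(n)$ is a summand of a trivial bundle, and that $U$ is closed in a Stein
open subset of a projective space by~\cite{Siu}.

Taking invariant sections of coherent $G$-sheaves on a Stein $G$-space is an
exact functor, by Cartan's Theorem~B and averaging over $K$. The same holds on
affine $G$-schemes. We use this freely to lift and extend invariant sections. In
particular, $G$-vector bundles on $S$ are projective objects. Let $\vV(S)$ be
the category of equivariant direct summands of bundles $\oO_S\otimes\VV$. It
contains the restrictions of all algebraic $G$-vector bundles.

In the setting (an), the sheaf $(\pi_*(\oO_S\otimes\VV))^G$ is the
analytification of its algebraic counterpart. This follows
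from~\cite[Lemma~2.7]{To1}, applied to the square zero extension of $\oO$ by
$\oO\otimes\VV$. Passing to summands, we obtain:
\begin{itemize}
\item[$(*)$] For $B\in\vV(S)$, the sheaf $(\pi_*B)^G$ is coherent and is
generated by finitely many global sections. Its formation commutes with the base
change $U\times\C^m\to U$.
\end{itemize}

For a topological $K$-space $\Sigma$, let $\vV(\Sigma)$ be the category of
equivariant direct summands of the topological bundles $\Sigma\times\VV$.

\begin{lem}\label{lem:HK}
In the setting \emph{(an)}, every $B\in\vV(Z_U)$ is isomorphic to the
restriction of an object of $\vV(S)$.
\end{lem}
\begin{proof}
By Heinzner-Kutzschebauch~\cite{HK}, a topological $K$-vector bundle on a
reduced Stein $G$-space underlies a holomorphic $G$-vector bundle, unique up to
isomorphism. Choose $B'$ with $B\oplus B'=Z_U\times\VV$, and pull both bundles
back by the retraction $S\to Z_U$. They acquire holomorphic structures on
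$S_{\red}$, and their sum is holomorphically isomorphic to $\oO\otimes\VV$. So
$B$ comes from an invariant holomorphic idempotent on $S_{\red}$. Lift it to an
invariant endomorphism $e$ of $\oO_S\otimes\VV$. Then
$\frac{1}{2\pi i}\oint_{|t-1|=1/2}(t-e)^{-1}dt$ is an idempotent lift.
\end{proof}

\subsection{Witt groups}
Let $\vV$ be one of the above categories. For a bounded complex $C$ in $\vV$ we
put $C^\dagger=C^\vee[1]$. A \textit{symmetric complex} is a complex $C$ with a
self-dual homotopy class of homotopy equivalences $\theta\colon C^\dagger\to C$.
An \textit{isometry} is a homotopy equivalence compatible with these classes.
The sign in the self-duality is fixed by the following example: for a symmetric
map $h\colon V\to V^\vee$, the complex
\[
\partial(V,h)=(V\stackrel{h}{\to}V^\vee)
\]
in degrees $-1,0$ is symmetric with $\theta=\mathrm{id}$.

For a two-term complex $C=(T\stackrel{d}{\to}P)$ in degrees $-1,0$, the form
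$\theta$ is represented by a pair $(\phi,\phi^\vee)$, where
\begin{equation}\label{phi}
\phi\colon P^\vee\to T,\qquad d\phi=\phi^\vee d^\vee .
\end{equation}
The other such representatives are $\phi+kd^\vee$, with $k\colon T^\vee\to T$
symmetric. If some representative $\phi$ is invertible, then $C$ is isometric to
$\partial(P^\vee,d\phi)$.

Let $\Wt(\vV)$ be the Witt group, i.e.\ the cobordism group, of symmetric
complexes. We abbreviate $\Wt(\vV(\Sigma))$ to $\Wt(\Sigma)$. Since $\vV$ is an
idempotent complete $\C$-linear category with duality, the following facts
hold~\cite[Sections~2--5]{Ra1},~\cite{Ra2}.
\begin{itemize}
\item[(W1)] Hyperbolic complexes $D\oplus D^\dagger$ have class zero. If
$j\colon D\to C$ is a chain map with $j^\dagger\theta^{-1}j=0$, then the total
complex $C'$ of $D\to C\to D^\dagger$ is symmetric and $[C']=[C]$. The forms of
$C$ and $C'$ have the same image under $C\to\Cone(j)\leftarrow C'$. We say that
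$C'$ is obtained by \textit{surgery} on $j$.
\item[(W2)] Every class is represented by a two-term complex. A two-term
complex has class zero if and only if it is isometric to some $\partial(V,h)$.
\item[(W3)] Two Lagrangian subbundles of a symplectic bundle have a class
$[\Lambda,\Lambda']\in\Wt(\vV)$. It vanishes if they are complementary, and
$[\Lambda,\Lambda']+[\Lambda',\Lambda'']=[\Lambda,\Lambda'']$. The class of
\eqref{phi} is that of the pair $T$, $\Imm(\phi,d^\vee)$ in $T\oplus T^\vee$.
\end{itemize}

\begin{lem}\label{lem:homotopy}
Let $\Sigma$ be compact. For a symmetric complex on $\Sigma\times[0,1]$, the
class in $\Wt(\Sigma)$ of its restriction to $\Sigma\times\{t\}$ is independent
of $t$.
\end{lem}
\begin{proof}
We may assume that the complex has two terms, and that these are pulled back
from $\Sigma$. By (W3) the class is $[T,\Lambda_t]$ for a continuous family of
Lagrangians $\Lambda_t$. An invariant Lagrangian complement $\Lambda'$ of
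$\Lambda_{t_0}$ is a complement of $\Lambda_t$ for $t$ near $t_0$. For these $t$
we have $[T,\Lambda_t]=[T,\Lambda']$.
\end{proof}

We write $\langle B\rangle$ for the contractible complex
$B\stackrel{\mathrm{id}}{\to}B$ in degrees $-1,0$.

\begin{lem}\label{lem:stable}
Suppose that $C=(T\to P)$ has class zero. Then for some $B\in\vV$, the form on
$C\oplus\langle B\rangle$ has an invertible representative \eqref{phi}.
\end{lem}
\begin{proof}
Take an isometry $u\colon C\to\partial(V,h)$ with homotopy inverse $w$. In
degree $-1$ the map $1-wu$ factors through $d$. So there is a chain map
$C\oplus\langle V\rangle\to\partial(V,h)\oplus\langle T\rangle$ whose component
$C\to\partial(V,h)$ is $2u-uwu$ and whose part of degree $-1$ is
\[
\begin{pmatrix}2u-uwu&uw-1\\1-wu&w\end{pmatrix}
=\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-w&1\end{pmatrix}
\begin{pmatrix}1&u\\0&1\end{pmatrix}
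\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
It is an isometry because $2u-uwu$ is homotopic to $u$. It is invertible in
degree $-1$, hence also in degree $0$. After adding $\langle T^\vee\rangle$ to
both sides, the target is isomorphic to
$\partial(V\oplus T\oplus T^\vee,h\oplus\mathrm{hyp})$, where $\mathrm{hyp}$ is
the hyperbolic form. So we can take $B=V\oplus T^\vee$.
\end{proof}

\section{Construction of critical charts}\label{sec:chart}
Here we attach a two-term symmetric complex to $S$, and show that a chart
exists as soon as this complex is of the form $\partial(V,h)$. The arguments
apply in both settings (an) and (alg).

\subsection{Hessians of $d$-critical structures}
Let $S\subset Y$ be a closed embedding into a manifold, with ideal $I$. A
$d$-critical structure $s$ on $S$ gives a section of $\oO_Y/I^2$ whose local
lifts $f$ satisfy $df\in I\Omega_Y$. A lift is a \textit{critical chart} if
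$S=\Crit(f)$ as spaces with structure sheaves. If $\dim Y=\dim T_xS$, then every
lift is a critical chart near $x$~\cite[Proposition~2.7]{Jo}.

Let $\eE$ be the universal sheaf and $\pr$ the projection along $X$. The complex
\[
\LL=\dR\pr_*\dR\hH om(\eE,\eE)[2]
\]
is the restriction to $\mM$ of the cotangent complex of the derived moduli stack
$\mathfrak{M}$. Serre duality makes it a symmetric complex, and its form
$\theta$ underlies the $(-1)$-shifted symplectic structure of~\cite{PTVV}. By
\cite[Theorems~2.10 and~3.18]{BBBJ}, the stack $\mathfrak{M}$ is covered by
smooth morphisms $\varphi\colon\mathfrak{U}\to\mathfrak{M}$ with the following
property. There is a morphism $i$ from $\mathfrak{U}$ to the derived critical
locus of a function $f$, which is an isomorphism on classical truncations, such
that $\varphi^*\theta$ is equivalent to the pull-back by $i$ of the standard
form. Moreover $f$ is a critical chart for the $d$-critical structure $s$ of
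$\mM$.

We need a version of this compatibility that does not mention an atlas. For an
exact sequence $0\to\kK\to P\to\Omega_S\to0$ with $P$ locally free, we have
\begin{equation}\label{tor}
\mathcal{T}or_1(\Omega_S,\Omega_S)
=\bigl((\kK\otimes P)\cap(P\otimes\kK)\bigr)/\Imm(\kK\otimes\kK),
\end{equation}
where the intersection and the image are taken in $P\otimes P$. Take
$P=\Omega_Y|_S$, so that $\kK$ is generated by $dI$. The Hessian of a lift $f$
of $s$ is a symmetric section of $\kK\otimes P$. The map
\begin{equation}\label{hess}
\Hess\colon I^2\to P\otimes P,\qquad ab\mapsto da\otimes db+db\otimes da
\end{equation}
is $\oO_Y$-linear, and its image is the symmetric part of
$\Imm(\kK\otimes\kK)$. So $s$ defines a section $\Hess(s)$ of \eqref{tor}. Since
$df$ vanishes on $S$, the chain rule shows that $\Hess(s)$ is independent of the
embedding and commutes with pull-back.

On the other hand, $\theta$ is a class of degree $-1$ in $\LL\otimes\LL$. The
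natural map $\LL|_S\to\Omega_S$ sends it to a section of
$\mathcal{T}or_1(\Omega_S,\Omega_S)$.

\begin{lem}\label{lem:hess}
The image of $\theta$ in $\mathcal{T}or_1(\Omega_S,\Omega_S)$ is $\Hess(s)$.
\end{lem}
\begin{proof}
If $\partial(V,h)$ has cokernel $\Omega_S$, then the image of its form in
\eqref{tor}, for $P=V^\vee$, is the class of $h$. The cotangent complex of a
derived critical locus, with its standard form, restricts to
$\partial(T_Y,\Hess f)$ on $\Crit(f)$. So the identity holds on the classical
truncation of each $\mathfrak{U}$ above. Both sides commute with pull-back, and
$S\to\mM$ factors \'etale locally through these truncations.
\end{proof}

\begin{lem}\label{lem:twoterm}
There is a two-term symmetric complex $C$ in $\vV(S)$ with
$\hH^0(C)=\Omega_S$, whose form has image $\Hess(s)$. It is obtained from
$\LL|_S$ by surgery on a map $N[-1]\to\LL|_S$, where $N=\Omega_{S/\mM}$.
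\end{lem}
\begin{proof}
The truncation $\tau_{\ge0}(\LL|_S)$ is the complex $\Omega_S\to N$ in degrees
$0,1$. As $N$ is projective, the inclusion of $N[-1]$ lifts to
$j\colon N[-1]\to\LL|_S$, and $\tau_{\ge0}\Cone(j)=\Omega_S$. The composition
$N[-1]\to\LL|_S\to N^\vee[2]$ vanishes for degree reasons. Let $C$ be the result
of surgery on $j$. The triangle $C\to\Cone(j)\to N^\vee[2]$ gives
$\tau_{\ge0}C=\Omega_S$. By self-duality $C$ has amplitude $[-1,0]$, so it is
homotopy equivalent to a two-term complex. The statement on the form follows
from (W1) and Lemma~\ref{lem:hess}.
\end{proof}

\subsection{From symmetric maps to functions}

\begin{prop}\label{prop:chart}
Suppose that the complex $C$ in Lemma~\ref{lem:twoterm} is isometric to
$\partial(V,h)$ for some $V\in\vV(S)$. Then there is an equivariant closed
embedding of $S$ into a Stein $G$-manifold $Y$, respectively a smooth affine
$G$-scheme $Y$, and an invariant function $f$ on $Y$ which is a critical chart
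for $s$.
\end{prop}
\begin{proof}
The bundle $V$ is the image of an idempotent of $\oO_S\otimes\VV$. The scheme of
idempotents in $\mathrm{End}(\VV)$ is smooth and affine. After replacing $A$ by
its product with this scheme, we may assume that $V$ extends to $A$. Let $Y'$ be
the total space of $V\oplus\Omega_A$, and embed $S$ in the zero section. We have
\[
P:=\Omega_{Y'}|_S=(V^\vee\oplus\Omega_A\oplus T_A)|_S .
\]
Put $h_1=h\oplus\mathrm{hyp}\colon P^\vee\to P$. There are two surjections
$\alpha,\beta\colon P\to\Omega_S$. The first is the cokernel of $h_1$, and
factors through $V^\vee$. The second is the restriction of differentials, and
factors through $\Omega_A$. Choose $a\colon V^\vee\to\Omega_A$ and
$b\colon\Omega_A\to V^\vee$ over $S$ with $\beta a=\alpha$ and $\alpha b=\beta$,
and regard them as square zero endomorphisms of $P$. Then
$\beta(1+a)=\alpha+\beta=\alpha(1+b)$. So the automorphism $g=(1+a)(1-b)$
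satisfies $\beta g=\alpha$. It follows that the symmetric map $h_2=gh_1g^\vee$
has image $\kK=\Ker\beta$, and that its class in \eqref{tor} is $\Hess(s)$.

Let $I$ be the ideal of $S$ in $Y'$, and lift $s$ to an invariant function $f_0$
on $Y'$. Then $h_2-\Hess f_0$ is an invariant section of the image of
\eqref{hess}. Adding an invariant section of $I^2$ to $f_0$, we obtain an
invariant lift $f$ of $s$ with $\Hess f=h_2$.

For $x\in S$, the kernel of the Hessian of $f$ at $x$ is now exactly $T_xS$.
Choose analytic coordinates $(y,z)$ at $x$ with $T_xS=\{dz=0\}$. The equations
$\partial f/\partial z=0$ define a germ of a manifold $Y_0\supset S$ of
dimension $\dim T_xS$, and $\Crit(f)=\Crit(f|_{Y_0})$. Since $f|_{Y_0}$ lifts
$s$, we conclude that $\Crit(f)=S$ near $x$.

Thus $\Crit(f)=S\sqcup S'$ for a closed invariant subspace $S'$. Take an
invariant function on $Y'$ which is $1$ on $S$ and $0$ on $S'$, and let $Y$ be
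the locus where it does not vanish.
\end{proof}

\section{Vanishing of the topological Witt class}\label{sec:top}
The complex $\LL$ is represented on $R$ by a bounded complex of $G$-vector
bundles, so it restricts to a symmetric complex in $\vV(Z)$. The aim of this
section is the following result.

\begin{thm}\label{thm:vanish}
We have $[\LL|_Z]=0$ in $\Wt(Z)$.
\end{thm}

We write $KU$, $KO$ and $KR$ for complex, real and Atiyah's Real
$K$-theory~\cite{At1}, and $r$ for the realification map from $KU$ to $KO$ or
$KR$.

\subsection{Symmetric Fredholm operators}
We use the description of $KO_K^{-6}(Z)$ by Clifford linear Fredholm
operators~\cite{AS,Ka}. The Clifford algebra $Cl_6$ is graded Morita equivalent
to $\C\oplus\C\iota$, where $\iota$ is odd, $\iota^2=1$ and
$\iota z=\bar z\iota$. So a cycle amounts to a complex Hilbert $C(Z)$-module $H$
with $K$-action, together with an invariant self-adjoint antilinear Fredholm
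operator. Equivalently, it is an invariant symmetric Fredholm operator
$h\colon H\to H^\vee$.

A Fredholm operator becomes surjective, with finitely generated projective
kernel, after a module $C(Z)\otimes\VV$ is added to its source. Hence
$\partial(H,h)$ is homotopy equivalent, as a complex of Hilbert modules, to a
complex in $\vV(Z)$. It therefore has a Witt class. By
Lemma~\ref{lem:homotopy} we obtain a homomorphism
\[
\partial\colon KO_K^{-6}(Z)\to\Wt(Z).
\]

\begin{lem}\label{lem:r}
The map $\partial$ vanishes on the image of
$r\colon KU_K^{-6}(Z)\to KO_K^{-6}(Z)$.
\end{lem}
\begin{proof}
A cycle coming from $KU_K^{-6}(Z)$ has a second complex structure, commuting
with the first one and with the operator. Write $H=H_+\oplus H_-$ according to
whether the two complex structures agree or are opposite. The antilinear
operator exchanges $H_+$ and $H_-$, so both are isotropic for $h$. Therefore
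$\partial(H,h)$ is the hyperbolic complex on $H_+\to H_-^\vee$.
\end{proof}

Fix a holomorphic volume form $\mathrm{vol}$ and a Hermitian metric on $X$.
Consider the following quadratic form in a $(0,1)$-form $\alpha$ and a
$(0,3)$-form $\gamma$:
\begin{equation}\label{dirac}
\int_X\mathrm{vol}\wedge
(\alpha\wedge\overline\partial\alpha+2\gamma\,\overline\partial{}^*\alpha).
\end{equation}
It is given by a first order elliptic operator, which is
$\overline\partial+\overline\partial{}^*$ up to identifications of bundles. So
it defines a class $\Dir\in KO_6(X)$. The slant product
\[
(-)/\Dir\colon KO_K^0(Z\times X)\to KO_K^{-6}(Z)
\]
sends a Euclidean bundle to the family obtained by twisting \eqref{dirac} with
that bundle. The class of this family depends only on its principal symbol. For
a Hermitian bundle $F$, let $\Herm(F)$ be the real bundle of Hermitian
endomorphisms.

\begin{lem}\label{lem:index}
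For an algebraic $G$-vector bundle $F$ on $R\times X$, we have
\[
\bigl[\dR\pr_*\eE nd(F)[2]|_Z\bigr]=\partial(\Herm(F)/\Dir).
\]
\end{lem}
\begin{proof}
Choose a $K$-invariant Hermitian metric on $F|_{Z\times X}$, smooth along $X$.
Let $H^q$ be the Hilbert bundle over $Z$ of $\eE nd(F)$-valued $(0,q)$-forms on
$X$ of Sobolev class $L^2_{3/2-q}$. The pairing
$\int_X\mathrm{vol}\wedge\tr(-\wedge-)$ identifies $H^{3-q}$ with $(H^q)^\vee$.
The Dolbeault isomorphism is compatible with cup product and integration. It is
a homotopy equivalence over $Z$, since a fiberwise exact bounded complex of
Hilbert bundles is equivariantly contractible. So our symmetric complex is
isometric to
\[
H^\bullet=\bigl(H^0\stackrel{a}{\to}H^1\stackrel{h}{\to}(H^1)^\vee
\stackrel{a^\vee}{\to}(H^0)^\vee\bigr),
\]
placed in degrees $-2,\ldots,1$, where all maps are $\pm\overline\partial$.

Let $H'$ be the bundle of $L^2_{-1/2}$-sections of $\eE nd(F)$, and
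$b=\overline\partial{}^*\colon H^1\to H'$. The Laplacian $ba$ is Fredholm. So
the complex $D=(H^0\stackrel{ba}{\to}H')$ in degrees $-2,-1$ is homotopy
equivalent to a complex in $\vV(Z)$. The chain map $(1,b)\colon H^\bullet\to D$
and its dual have zero composition for degree reasons. By (W1), the class of
$H^\bullet$ is that of the total complex of $D^\dagger\to H^\bullet\to D$.
Cancelling the identity maps of $H^0$ and $(H^0)^\vee$ in this total complex
leaves
\[
\partial\left(H^1\oplus(H')^\vee,
\begin{pmatrix}h&b^\vee\\ b&0\end{pmatrix}\right).
\]
Now $(H')^\vee$ consists of $(0,3)$-forms of class $L^2_{1/2}$, and
$\eE nd(F)$ with its trace form is the complexification of $\Herm(F)$. So this
form is a twist of \eqref{dirac} by $\Herm(F)$.
\end{proof}

\subsection{A power operation}
For a pointed finite complex $\Gamma$, let $\Gamma^{[2]}$ be
$\Gamma\wedge\Gamma$ with the involution exchanging the factors. Thus
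$(S^a)^{[2]}$ is the one point compactification of $\C^a$ with complex
conjugation.

\begin{lem}\label{lem:moore}
Let $\Gamma$ be a sphere $S^a$ or a Moore space $S^a\cup_n e^{a+1}$. Then
$\tKR{}^{-6}(\Gamma^{[2]})=0$.
\end{lem}
\begin{proof}
By the Real Thom isomorphism,
$\tKR{}^{-6}((S^a)^{[2]})=KO^{-6}(\mathrm{pt})=0$. For a Moore space,
$\Gamma^{[2]}$ has an invariant filtration with quotients $(S^a)^{[2]}$,
$S^{2a+1}\vee S^{2a+1}$ and $(S^{a+1})^{[2]}$. The involution exchanges the two
spheres of the middle quotient, which therefore contributes
$\tKU{}^{-6}(S^{2a+1})=0$.
\end{proof}

Let $\Sigma$ be a compact $K$-space, and let $K$ act trivially on $\Gamma$. We
have an operation
\[
\Psi\colon\tKU{}^0_K(\Sigma_+\wedge\Gamma)\to
\tKR{}^0_K(\Sigma_+\wedge\Gamma^{[2]}),
\]
defined like the external square in~\cite{At2}. Namely, we represent a class by
a complex $F$ of bundles on $\Sigma\times(\Gamma\setminus\{*\})$ which is exact
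outside a compact set. We send it to $F\boxtimes_\Sigma\overline F$, with the
Real structure exchanging the factors. This operation is natural in $\Sigma$ and
$\Gamma$, preserves external products, and satisfies
\begin{equation}\label{additive}
\Psi(x+y)=\Psi(x)+\Psi(y)+r(x\boxtimes_\Sigma\overline y).
\end{equation}
For $\Gamma=S^0$ and a bundle $F$, we have $\Psi(F)=\Herm(F)$. If
$\beta\in\tKU{}^0(S^{2n})$ is a generator, then $\Psi(\beta)$ is the Real Thom
class up to sign. Indeed it is an integral multiple of that class, and its
underlying complex class is a generator.

\begin{prop}\label{prop:KO}
For any complex $K$-vector bundle $F$ on $Z\times X$, the class $\Herm(F)/\Dir$
lies in the image of $r$.
\end{prop}
\begin{proof}
The bundle $F$ extends to $\Sigma\times X$, where $\Sigma$ is an invariant
compact neighborhood of $Z$ with smooth boundary in the ambient projective
space. It suffices to work over $\Sigma$, which is a finite $K$-CW
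complex~\cite{Il}.

Write $KU^0(X)\oplus KU^1(X)$ as a direct sum of cyclic groups with homogeneous
generators $e_i$. Choose $a_i>0$ of the same parity as $e_i$. Let $\Gamma_i$ be
$S^{a_i}$ if $e_i$ has infinite order, and $S^{a_i}\cup_{n_i}e^{a_i+1}$ if it
has order $n_i$. Then $e_i\in\tKU{}^0(X_+\wedge S^{a_i})$ extends to a class
\[
\zeta_i\in\tKU{}^0(X_+\wedge\Gamma_i).
\]
For $n\gg0$, choose Spanier-Whitehead duals $\Gamma_i'$ with duality maps
$\mu_i\colon S^{2n}\to\Gamma_i'\wedge\Gamma_i$. We claim that
\begin{equation}\label{kunneth}
\bigoplus_i\tKU{}^*_K(\Sigma_+\wedge\Gamma_i')\to
\tKU{}^*_K((\Sigma\times X)_+\wedge S^{2n}),\qquad
(\xi_i)\mapsto\sum_i\mu_i^*(\xi_i\zeta_i)
\end{equation}
is an isomorphism. It is a map of equivariant cohomology theories in $\Sigma$,
so we only have to check it on orbits $K/K'$. There it is the non-equivariant
map for a point, tensored with the representation ring of $K'$. The group
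$\tKU{}^*(\Gamma_i')$ is cyclic of the same order as $e_i$, and is generated by
the class of the top cell. This cell is dual to the bottom cell of $\Gamma_i$,
so the generator is sent to $\pm e_i$. The claim follows.

Hence we can write $\beta\cdot[F]=\sum_i\mu_i^*(\xi_i\zeta_i)$. Applying $\Psi$
and using \eqref{additive}, we obtain
\[
\Psi(\beta)\cdot\Herm(F)\equiv
\sum_i(\mu_i\wedge\mu_i)^*\bigl(\Psi(\xi_i)\Psi(\zeta_i)\bigr)
\pmod{\Imm r}.
\]
The slant product with $\Dir$ commutes with $r$, with $(\mu_i\wedge\mu_i)^*$,
and with multiplication by the classes $\Psi(\beta)$ and $\Psi(\xi_i)$, which do
not involve $X$. Moreover
\[
\Psi(\zeta_i)/\Dir\in\tKR{}^{-6}(\Gamma_i^{[2]})=0
\]
by Lemma~\ref{lem:moore}. So $\Psi(\beta)\cdot(\Herm(F)/\Dir)$ lies in the image
of $r$. By the projection formula, $r$ intertwines the complex and the Real Thom
isomorphisms. Therefore $\Herm(F)/\Dir$ lies in the image of $r$.
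\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Take a finite resolution $(F^\bullet,d)$ of $\eE$ by $G$-vector bundles on
$R\times X$. The complexes $(F^\bullet,td)$ form a family over
$R\times\mathbb{A}^1$. Applying $\dR\pr_*\eE nd(-)[2]$ gives a symmetric complex
on $Z\times[0,1]$, which is $\LL|_Z$ at $t=1$. At $t=0$ it is the orthogonal sum
of a hyperbolic complex and of the complexes $\dR\pr_*\eE nd(F^i)[2]$, whose
forms are multiplied by signs. The latter have class zero by
Lemma~\ref{lem:index}, Proposition~\ref{prop:KO} and Lemma~\ref{lem:r}. We
conclude by Lemma~\ref{lem:homotopy}.
\end{proof}

\section{Critical charts over Stein open sets}\label{sec:oka}
We now work in the setting (an), and turn the topological vanishing into a
holomorphic chart.

\subsection{An Oka principle for symmetric complexes}
We use Gromov's theorem~\cite{Gr}, in the version for singular bases given
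in~\cite[Theorem~6.2.2]{Fo}. The following special case is enough.

\begin{thm}\label{thm:gromov}
Let $U$ be a reduced Stein space and $\dD\subset U\times\C^m$ an open subset.
Suppose that $U$ is covered by open sets $U_0$ for which there is a holomorphic
map $\sigma\colon\dD|_{U_0}\times\C^m\to\dD|_{U_0}$ of the form
\[
\sigma(u,\lambda,\mu)=(u,\lambda+\mu+O(|\mu|^2)).
\]
If $\dD\to U$ has a continuous section, then it has a holomorphic section.
\end{thm}

\begin{prop}\label{prop:oka}
Let $(T\stackrel{d}{\to}P,\phi)$ be a two-term symmetric complex in $\vV(S)$.
Suppose that $\phi+kd^\vee$ is invertible on $Z_U$ for some continuous
$K$-invariant section $k$ of $\Sym^2T|_{Z_U}$. Then $\phi+k'd^\vee$ is
invertible on $S$ for some holomorphic $G$-invariant section $k'$ of $\Sym^2T$.
\end{prop}
\begin{proof}
By $(*)$, there are invariant sections $k_1,\ldots,k_m$ which generate
$(\pi_*\Sym^2T)^G$. For $\lambda\in\C^m$ put $k_\lambda=\sum\lambda_ik_i$ and
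$\phi_\lambda=\phi+k_\lambda d^\vee$. We set
\[
\dD=\{(u,\lambda)\in U\times\C^m:
\phi_\lambda\text{ is invertible on }\pi^{-1}(u)\}.
\]
The locus where $\phi_\lambda$ is not invertible is closed and $G$-invariant. So
if it meets $\pi^{-1}(u)$, it contains the closed orbit there. It is thus enough
to test invertibility on the fiber $Z_u$ of $Z_U\to U$, which is one $K$-orbit.
Since $Z_U\to U$ is proper, $\dD$ is open.

We first construct a continuous section of $\dD\to U$. For $z\in Z_u$, a
$K_z$-invariant element of $\Sym^2T_z$ is $G_z$-invariant. It extends to an
invariant section on the closed orbit $Gz$, and then on $S$. So there is
$\lambda\in\C^m$ with $k_\lambda=k$ on $Z_u$. Fix a Hermitian metric on
$T|_{Z_U}$. The condition
\[
\sup_{Z_u}\bigl\|(k_\lambda-k)d^\vee(\phi+kd^\vee)^{-1}\bigr\|<1
\]
defines an open subset of $\dD$ whose fibers over $U$ are convex and non-empty.
A partition of unity gives a continuous section.

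Next we construct the maps $\sigma$. Let $U_0$ be a Stein open set with
$U_0\times\{\lambda_0\}\subset\dD$ for some $\lambda_0$. The invariant function
$\det(\phi_\lambda\phi_{\lambda_0}^{-1})$ descends to $U_0\times\C^m$, and
$\dD_0=\dD|_{U_0}$ is the locus where it does not vanish. Hence $\dD_0$ is
Stein. On $S\times_U\dD_0$, the map
$h=d^\vee\phi_\lambda^{-1}\colon T\to T^\vee$ is symmetric by \eqref{phi}.
Therefore
\[
c=\sum_{n\ge2}\frac{1}{n!}(k_\mu h)^{n-1}k_\mu
\]
is an invariant holomorphic section of $\Sym^2T$ on
$(S\times_U\dD_0)\times\C^m$. It satisfies
\begin{equation}\label{exp}
\phi_\lambda+(k_\mu+c)d^\vee=\exp(k_\mu h)\,\phi_\lambda .
\end{equation}
By $(*)$ and Theorem~B we can write $c=\sum\nu_ik_i$, with $\nu_i$ holomorphic
on $\dD_0\times\C^m$. The $k_i$ do not depend on $\mu$, and $c$ has no terms of
degree $\le1$ in $\mu$. So we may delete the terms of degree $\le1$ from each
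$\nu_i$. By \eqref{exp}, the map
$\sigma(u,\lambda,\mu)=(u,\lambda+\mu+\nu)$ takes values in $\dD_0$.

Theorem~\ref{thm:gromov} now gives a holomorphic map
$\lambda\colon U_{\red}\to\C^m$ with graph in $\dD$. Extend it holomorphically
to $U$, and take $k'=\sum(\lambda_i\circ\pi)k_i$.
\end{proof}

\subsection{Proof of the main theorem}
Taking $J=M$ in the next statement gives the first part of
Theorem~\ref{intro:stein}. Taking $J$ affine and $U=J^{an}$ gives
Theorem~\ref{intro:global}.

\begin{thm}\label{thm:main}
Let $J\to M$ be a smooth morphism from a quasi-projective scheme, and
$U\subset J^{an}$ a Stein open subset. Then there is an invariant holomorphic
function $f$ on a Stein $G$-manifold $Y$ such that
\[
\mM\times_MU\cong[\Crit(f)/G]
\]
as analytic $d$-critical stacks.
\end{thm}
\begin{proof}
We have $\mM\times_MU=[S/G]$. Let $C$ be the complex of
Lemma~\ref{lem:twoterm}. By (W1), the class of $C|_{Z_U}$ in $\Wt(Z_U)$ is the
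pull-back of $[\LL|_Z]$, which is zero by Theorem~\ref{thm:vanish}. By
Lemma~\ref{lem:stable}, the form on $C|_{Z_U}\oplus\langle B\rangle$ has an
invertible representative for some $B\in\vV(Z_U)$. By Lemma~\ref{lem:HK} we may
assume that $B\in\vV(S)$. Proposition~\ref{prop:oka} then gives an invertible
holomorphic representative of the form on $C\oplus\langle B\rangle$. So $C$ is
isometric to some $\partial(V,h)$ in $\vV(S)$, and
Proposition~\ref{prop:chart} applies.
\end{proof}

\subsection{Comparison with Ext-quivers}
Let $J=M$, let $p\in U$ be given by \eqref{poly}, and take $x\in Z$ over $p$.
Then $G_x=\Aut(E)$, and $\Ext^1(E,E)$ is the representation space of the
Ext-quiver. By~\cite[Appendix~A]{To2}, the germ $\tr W_{E_\bullet}$ on this
space is a critical chart for $s$. (We normalize the volume form in the
definition of $W_{E_\bullet}$ accordingly.)

\begin{prop}\label{prop:germ}
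Let $Y_x\subset Y$ be a $K_x$-invariant germ of a submanifold at $x$
complementary to the orbit. There is a $K_x$-equivariant isomorphism of germs
$Y_x\cong\Ext^1(E,E)\oplus O$ under which $f=\tr W_{E_\bullet}+q$. Here $O$ is a
representation of $G_x$, and $q$ is an invariant non-degenerate quadratic form
on $O$.
\end{prop}
\begin{proof}
Since $f$ is invariant, we have $\Crit(f|_{Y_x})=S\cap Y_x$. The equivariant
splitting lemma gives $f|_{Y_x}=f_1+q$, where $f_1$ is a function on
$T_x(S\cap Y_x)=\Ext^1(E,E)$ vanishing to order three. The germs $\Crit(f_1)$
and $\Crit(\tr W_{E_\bullet})$ are bases of equivariant semi-universal
deformations of $E$. They are $K_x$-equivariantly isomorphic over $\mM$, as in
the proof of~\cite[Proposition~5.4]{To1}. We extend this isomorphism to an
equivariant change of coordinates on $\Ext^1(E,E)$.

The two functions now have the same Jacobian ideal $I\subset\mathfrak{m}^2$.
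Both lift $s$, so $g=\tr W_{E_\bullet}-f_1$ lies in $I^2$. By Nakayama's lemma,
$f_1+tg$ has Jacobian ideal $I$ for all $t\in[0,1]$. So there are vector fields
$\xi_t$ with coefficients in $I$, depending smoothly on $t$, such that
$\xi_t(f_1+tg)=-g$. We average them over $K_x$. The resulting flow carries $f_1$
to $\tr W_{E_\bullet}$.
\end{proof}

\section{Algebraic critical charts}\label{sec:alg}
This last section shows that algebraic charts exist over small Zariski open
sets, but not over all affine ones.

\subsection{Zariski local charts}
Let $\chi$ be the Euler form on $K_0(X)$, which is alternating by Serre duality.

\begin{thm}\label{thm:zar}
Let $p\in M$ be given by \eqref{poly}. Suppose that $H^1(\oO_X)=0$, or that
$\chi(E_i,E_j)=0$ for all $i,j$. Then $p$ has an affine open neighborhood $U$
such that $p_M^{-1}(U)\cong[\Crit(f)/G]$ as algebraic $d$-critical stacks, for
an invariant regular function $f$ on a smooth affine $G$-scheme.
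\end{thm}
\begin{proof}
We work in the setting (alg) with $p\in U$. Let $x\in S$ lie in the closed orbit
over $p$, so that $G_x=\prod_i\GL(V_i)$. Let $C=(T\stackrel{d}{\to}P)$ be as in
Lemma~\ref{lem:twoterm}, and put $H=\Ker d_x$. Here $N$ is given by the
coadjoint representation, which is self-dual. So in the representation ring of
$G_x$ we have
\[
H^\vee-H=[C_x]=[\LL_x]=\sum_{i,j}\chi(E_i,E_j)\,V_i^\vee\otimes V_j .
\]
We claim that this equals $\kappa_x-\kappa_x^\vee$ for some class $\kappa$ in the
Grothendieck group of $\vV(S)$. Under the second hypothesis we take $\kappa=0$.

Suppose that $H^1(\oO_X)=0$, so that also $H^2(\oO_X)=0$. Then
$H^2(X,\mathbb{Z})$ is generated by classes of divisors, and $H^4(X,\mathbb{Z})$
by classes of curves by a theorem of Voisin~\cite{Vo}. Choose classes in
$K_0(X)$ whose leading Chern character terms form a basis of
$H^{\mathrm{even}}(X,\mathbb{Z})$ modulo torsion. By Riemann-Roch and Poincar\'e
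duality, the matrix of $\chi$ on these classes is block anti-triangular with
unimodular blocks. So their span has a symplectic basis $a_l,b_l$. As their
Chern characters span $H^{\mathrm{even}}(X,\Q)$, for all $e,e'\in K_0(X)$ we
have
\[
\chi(e,e')=\sum_l\bigl(\chi(a_l,e)\chi(b_l,e')-\chi(b_l,e)\chi(a_l,e')\bigr).
\]
The class $\tau(a)=\dR\pr_*(a^\vee\otimes\eE)$ has fiber $\sum_i\chi(a,E_i)V_i$
at $x$. Hence the claim holds with
$\kappa=\sum_l\tau(a_l)^\vee\otimes\tau(b_l)$.

Write $[T]+\kappa=[B_1]-[B_2]$ and put $B=B_1^\vee\oplus B_2$. By the claim, the
representation $O=T_x/H\oplus B_x$ is self-dual. Every self-dual representation
of $G_x$ has an invariant non-degenerate symmetric form. Indeed, the sign of the
form on a self-dual irreducible representation is given by the action of a
central element, and the center of $G_x$, being connected, acts trivially on
such a representation. Let $q$ be such a form on $O$. Then
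$C_x\oplus\langle B_x\rangle$ is isomorphic, by an isometry, to
$\partial(H\oplus O,0\oplus q)$.

After replacing $C$ by $C\oplus\langle B\rangle$, we thus find
$k_x\in(\Sym^2T_x)^{G_x}$ such that $\phi_x+k_xd_x^\vee$ is invertible. Extend
$k_x$ to an invariant section $k$ on $S$. The locus where $\phi+kd^\vee$ is not
invertible is closed, invariant and disjoint from $Gx$. So its image in $U$ is
closed and does not contain $p$. We shrink $U$ and apply
Proposition~\ref{prop:chart}.
\end{proof}

\subsection{Sheaves of length two}
Let $\mM$ be the stack of sheaves of length two, and $D\subset X$ a smooth ample
divisor. Let $U\subset M$ be the open subset of sheaves whose support avoids
$D$. It is affine, since $(X\setminus D)^2\to U$ is finite and surjective.

\begin{thm}\label{thm:sharp}
Suppose that $H^1(X,\Q)=0$, and that every endomorphism of the Hodge structure
$H^3(X,\Q)$ is a scalar.
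\begin{enumerate}
\item The algebraic stack $p_M^{-1}(U)$ is not isomorphic to $[\Crit(f)/G']$ for
any algebraic group $G'$ and invariant regular function $f$ on a smooth
$G'$-scheme $Y$.
\item The analytic stack $\mM$ is not isomorphic to $[\Crit(f)/G']$ for any
complex Lie group $G'$ and invariant holomorphic function $f$ on a complex
$G'$-manifold $Y$.
\end{enumerate}
\end{thm}

No compatibility with $d$-critical structures is assumed here. The hypothesis
holds for a very general quintic. Indeed its Hodge endomorphisms commute with a
subgroup of finite index in the monodromy group, and this group is Zariski dense
in the symplectic group~\cite{Be}.

\begin{proof}
Suppose that there is such an isomorphism. Put $B=(X\setminus D)^2$ in case (1)
and $B=X^2$ in case (2). In case (2) all coherent sheaves on $B$ are algebraic
by GAGA. The sheaves $\oO_x\oplus\oO_y$ define a morphism
\[
b\colon[B/(\C^*)^2]\to[\Crit(f)/G'],
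\]
where the torus acts trivially on $B$. It is invariant under the involution
$\sigma$ which exchanges the two factors of $B$ and of the torus.

On $[\Crit(f)/G']$ we have the complex
$\LL'=(\mathfrak{g}'\to T_Y\to\Omega_Y\to\mathfrak{g}'^\vee)$ in degrees
$-2,\ldots,1$, whose middle map is the Hessian. Its class is $P-P^\vee$, where
$P=[\Omega_Y]-[\mathfrak{g}'^\vee]$. We claim that the derived pull-backs
$b^*\LL$ and $b^*\LL'$ have isomorphic cohomology sheaves. Their truncations
$\tau_{\ge0}$ agree, because $\tau_{\ge0}\LL$ and $\tau_{\ge0}\LL'$ are both the
truncated cotangent complex of the classical stack. If $\fF$ is either
pull-back, then $\fF\cong\fF^\vee[1]$. So for $i\le-1$ we have
\[
\hH^i(\fF)\cong\eE xt^{i+1}(\fF,\oO)\cong\eE xt^{i+1}(\tau_{\ge0}\fF,\oO),
\]
which proves the claim. As $B$ is smooth, it follows that
$[b^*\LL]=b^*(P-P^\vee)$ in equivariant $K$-theory.

The part of $b^*\LL$ of weight $(1,-1)$ is $\oO_\Delta[-1]$, where $\Delta$ is
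the diagonal. Let $P_+$ be the part of $b^*P$ of this weight. Its part of weight
$(-1,1)$ is then $\sigma^*P_+$. We obtain
\begin{equation}\label{diag}
-[\oO_\Delta]=P_+-\sigma^*P_+^\vee\quad\text{in }K_0(B).
\end{equation}
In case (1) we lift $P_+$ to $K_0(X^2)$. Then \eqref{diag} holds on $X^2$ modulo
classes pushed forward from $D\times X$ and $X\times D$. Since $H^1(D,\Q)=0$,
the Chern characters of these classes have no component in $H^3\otimes H^3$.

Let $\delta\ne0$ be the component of $[\Delta]$ in $H^3\otimes H^3$; it is fixed
by $\sigma$. By our hypothesis, the corresponding component of $\ch(P_+)$ is
$c\delta$ for some $c\in\Q$. Then \eqref{diag} gives $-\delta=2c\delta$, so
$c=-1/2$. On the other hand, $P_+$ acts as a correspondence on the finitely
generated group $KU^1(X)$. By Riemann-Roch it acts on
$KU^1(X)\otimes\Q=H^3(X,\Q)$ as multiplication by $c$. Hence $c$ is an integer,
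a contradiction.
\end{proof}

\end{document}
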